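# Resonances and scattering poles at the exceptional points of an asymptotically hyperbolic manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borthwick and Perry related the multiplicities of resonances and scattering poles away from the points $(n-l)/2$, $l\in\mathbb N$. Guillarmou and Guillarmou–Naud treated these points when the resolvent is meromorphic there with finite-rank poles. We prove a multiplicity formula at every point of $\operatorname{Re}s<n/2$, for every smooth asymptotically hyperbolic metric. We also show that each of the remaining points is a limit of real resonances, which obey an explicit Weyl law. Consequently the resolvent never has a pole of infinite rank or an isolated essential singularity.

## 1. Setting and known results

Let $\bar X$ be a compact connected manifold of dimension $n+1\ge2$, with interior $X$ and boundary $M$. Let $g$ be a smooth asymptotically hyperbolic metric, written near $M$ in the normal form
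$$g=\frac{dx^2+h(x)}{x^2},\qquad h(x)\sim\sum_{j\ge0}x^jh_j .$$
The metric is *even* if $h_j=0$ for all odd $j$. Put $\zeta_l=(n-l)/2$ for $l\in\mathbb N=\{1,2,\dots\}$.

A meromorphic family of operators is *finitely meromorphic* if its polar coefficients have finite rank. By Mazzeo–Melrose [MM], the resolvent $R(s)=(\Delta_g-s(n-s))^{-1}$ continues finitely meromorphically to $\mathbb C\setminus\{\zeta_l:l\in\mathbb N\}$. It acts from $x^NL^2$ to $x^{-N}L^2$, with $N$ large locally in $s$. Its poles are the resonances, with multiplicities
$$m(s_0)=\operatorname{rank}\operatorname{Res}_{s_0}(2s-n)R(s).$$
For $\operatorname{Re}s_0>n/2$, this is the dimension of the $L^2$ eigenspace with eigenvalue $s_0(n-s_0)$.

The scattering operator $S(s)$ sends $F_1|_M$ to $F_2|_M$ when $x^{n-s}F_1+x^sF_2$ is annihilated by $\Delta_g-s(n-s)$. Set
$$\Lambda=(1+\Delta_{h_0})^{1/2},\qquad c(s)=2^{n-2s}\frac{\Gamma(\frac n2-s)}{\Gamma(s-\frac n2)},\qquad \tilde S(s)=c(s)^{-1}\Lambda^{\frac n2-s}S(s)\Lambda^{\frac n2-s}.$$
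Then $\tilde S(s)-I$ is compact. Where $\tilde S$ is finitely meromorphic, one defines
$$\nu(s_0)=\operatorname{Tr}\operatorname{Res}_{s_0}\tilde S(s)^{-1}\tilde S'(s).$$

For generic $w$, the equation $(\Delta_g-w(n-w))u=0$ has a unique formal solution $x^{n-w}\sum_jx^jp_{j,w}\phi$ with $p_{0,w}\phi=\phi\in C^\infty(M)$. Following Graham–Zworski [GZ], put
$$p_l=\operatorname{Res}_{w=(n+l)/2}\,p_{l,w}.$$
This is a differential operator on $M$. It is elliptic of order $l$ for even $l$, and has order at most $l-1$ for odd $l$.

The best previous results are the following.

* Borthwick and Perry [BP], extending Guillopé–Zworski [GuZ], proved
$$\nu(s_0)=m(n-s_0)-m(s_0)\tag{1}$$
for $\operatorname{Re}s_0<n/2$ and $s_0\notin\{\zeta_l\}$.
* For even metrics, Guillarmou [G2] proved (1) at $\zeta_l$ for odd $l$. For even $l$ he proved
$$\nu(\zeta_l)=m(n-\zeta_l)-m(\zeta_l)-\dim\ker p_l.\tag{2}$$
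He notes that his argument works whenever $R$ is finitely meromorphic at the point considered. He assumed $m(n-\zeta_l)=0$. Guillarmou and Naud [GN, Prop. 2.1], working on convex co-compact quotients, showed how to remove this assumption.
* Guillarmou [G1] proved that $R$ is always finitely meromorphic at $\zeta_l$ for even $l$, and that it is finitely meromorphic on $\mathbb C$ exactly when $g$ is even. For $n\ge2$ he showed that $R$ generically fails to be meromorphic at $\zeta_1$. For each odd $l\ne n$ he constructed an example with resonances converging to $\zeta_l$.

Thus every non-even metric has points to which none of these multiplicity formulas applies. These results also leave open whether such a point can be a pole of infinite rank, a possibility raised in [BP] and [G1], or an isolated essential singularity.

## 2. New results

Fix $s_0$ with $\operatorname{Re}s_0<n/2$. Put $p=p_l$ if $s_0=\zeta_l$, and $p=0$ otherwise. Call a disc $D$ centred at $s_0$ *admissible* if:

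* $\bar D\subset\{\operatorname{Re}s<n/2\}$;
* $\bar D\setminus\{s_0\}$ contains no $\zeta_j$ and no $s$ with $m(n-s)\neq0$;
* $R$ and $S$ have no poles on $\partial D$.

All but countably many small radii are admissible. We allow infinitely many resonances in $D$.

A continuous loop $W$ of invertible operators of the form $I+\text{compact}$ has a winding number $\operatorname{wind}W$. It is the winding number of $\det(I+\pi(W-I)\pi)$ for sufficiently large finite-rank orthogonal projections $\pi$. It is additive under products and homotopy invariant. Define
$$\nu(D)=\operatorname{wind}\big(\tilde S|_{\partial D}\big).$$

Let $\dot C^\infty$ denote the smooth functions on $\bar X$ vanishing to infinite order at $M$. For $f\in\dot C^\infty$, put
$$B(s)f=(2s-n)\big(x^{-s}R(s)f\big)\big|_M .$$
Let $\mathcal F$ be the space of $\dot C^\infty$-valued functions holomorphic near $\bar D$. The *resonant space* of $D$ is $\mathcal R_D=\Pi\mathcal F$, where
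$$\Pi f=\frac1{2\pi i}\oint_{\partial D}(2s-n)R(s)f(s)\,ds .$$

These definitions extend the usual ones. Suppose $R$ and $\tilde S$ are finitely meromorphic at $s_0$ and $D$ is small. Then $\nu(D)=\nu(s_0)$, by the Gohberg–Sigal factorization [GS]. In the variable $s(n-s)$, the polar coefficients of $R$ are its residue composed with powers of $\Delta_g-s_0(n-s_0)$. Hence $\mathcal R_D$ is the range of the residue, and $\dim\mathcal R_D=m(s_0)$.

**Theorem 1 (multiplicity formula).** *Let $D$ be admissible.*

*(a) Suppose $s_0\notin\frac n2-\mathbb N$. The map*
$$\beta_D:\mathcal R_D\to p\,C^\infty(M),\qquad \beta_D(\Pi f)=p\left(\frac1{2\pi i}\oint_{\partial D}B(s)f(s)\,\frac{ds}{s-s_0}\right),$$
*is well defined and has finite-dimensional kernel and cokernel. Moreover,*
$$\nu(D)=m(n-s_0)-\operatorname{ind}\beta_D .$$

*(b) If $s_0\in\frac n2-\mathbb N$, then $\nu(D)=m(n-s_0)-\dim\mathcal R_D-\dim\ker p$.*

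When $p=0$, we have $\operatorname{ind}\beta_D=\dim\mathcal R_D$ and recover (1). Part (b) recovers (2). The new case is $s_0=\zeta_l$ with $l$ odd and $p_l\ne0$. There both spaces in (a) are infinite-dimensional, and the index gives a meaning to "number of resonances in $D$ minus the rank of $p_l$".

To count the resonances near $\zeta_l$, fix a small $r>0$ and put
$$N_\pm(\varepsilon)=\sum_{s\in\mathbb R,\ \varepsilon<\pm(s-\zeta_l)\le r}m(s).$$
Integrals over the unit cosphere bundle $S^*M$ use the volume of $h_0$ and the standard measure on the unit spheres. We write $a_\pm=\max(\pm a,0)$ and $(-1)!!=1$.

**Theorem 2 (dichotomy and Weyl law).** *Let $l$ be odd.*

*(a) If $p_l=0$, then $R$ and $\tilde S$ are finitely meromorphic near $\zeta_l$, and (1) holds there.*

*(b) If $p_l\neq0$, then resonances accumulate at $\zeta_l$. In a punctured neighbourhood of $\zeta_l$ they are all real and are first-order poles of $R$. Let $d$ be the order of $p_l$, let $\sigma_d(p_l)$ be its principal symbol, and put*
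$$a=(-1)^{(l-1)/2}\,l!!\,(l-2)!!\;\sigma_d(p_l)\big|_{S^*M}.$$
*Then*
$$\lim_{\varepsilon\to0}\varepsilon^{\frac n{l-d}}N_\pm(\varepsilon)=\frac1{n(2\pi)^n}\int_{S^*M}a_\pm^{\,n/(l-d)} .\tag{3}$$

**Theorem 3 (explicit form).** *Suppose $g$ is not even, and let $k$ be the least odd integer with $h_k\not\equiv0$. Then $p_l=0$ for odd $l<k$. For $l=k+2q$ with $q\ge0$, define on $S^*M$*
$$Y_l=(k+1)(n-k)\operatorname{tr}_{h_0}h_k-(l^2-k^2)\,h_k(\xi,\xi).$$
*At most one $Y_l$ vanishes identically. Whenever $Y_l\not\equiv0$, Theorem 2(b) applies with $l-d=k$ and*
$$a=(-1)^{\frac{k-1}2}\,\frac{k!!\,(k-2)!!}{8(k+1)}\binom{k+q-1}{q}\,Y_l .\tag{4}$$

**Corollary 4.** *The resolvent has no poles of infinite rank and no isolated essential singularities. The metric is even if and only if its resonances have no accumulation point in $\mathbb C$. Otherwise they have infinitely many accumulation points.*

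**Corollary 5.** *Let $n\ge3$ be odd, and suppose $\operatorname{Ric}(g)=-ng$ and $h_n\not\equiv0$. Then the accumulation points of the resonances are exactly the negative integers. At $s=-j$,*
$$\lim_{\varepsilon\to0}\varepsilon N_\pm(\varepsilon)=\frac{(n!!)^2}{4n(2\pi)^n}\binom{n+j}{n+1}\int_{S^*M}|h_n(\xi,\xi)| .$$

As in [GuZ, G1, G2], we study $R(s)$ through Green's identity and the operator $S(n-s)$. We replace local factorization at a pole by a Toeplitz index argument on $\partial D$, which needs no meromorphy of $R$ inside $D$.

## 3. Facts used

Throughout, put
$$w=n-s,\qquad w_0=n-s_0,\qquad z=w-w_0=s_0-s,\qquad \mu=m(w_0).$$
Let $u_1,\dots,u_\mu$ be a real orthonormal basis of the $L^2$ eigenspace with eigenvalue $w_0(n-w_0)$. These functions lie in $x^{w_0}C^\infty(\bar X)$. For $b\in\mathbb C^\mu$, set
$$Ub=\sum b_ju_j,\qquad \Phi b=(x^{-w_0}Ub)|_M .$$
Transposes refer to the bilinear pairings $\langle\cdot,\cdot\rangle$. The following facts do not require evenness.

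**(F1)** ([MM]; [G1, §§3.3–3.4].) In $\operatorname{Re}w>n/2$, the family $B(w)$ is meromorphic as a map $\dot C^\infty\to C^\infty(M)$, and as a map $x^NL^2\to L^2(M)$ for $N>\operatorname{Re}w$. The families
$$R_0(z)=(2w-n)R(w)-UU^t/z,\qquad B_0(z)=B(w)-\Phi U^t/z$$
are holomorphic at $z=0$.

**(F2)** ([JS]; [GZ, §3, especially Prop. 3.6]; [G1, §3.5].) In $\operatorname{Re}w>n/2$, $S(w)$ is a meromorphic family of classical pseudodifferential operators with principal symbol $c(w)|\xi|^{2w-n}$. In particular, $\tilde S(w)-I$ is meromorphic with values in $\mathcal L(H^t(M),H^{t+1}(M))$ for every $t$. One has $S(\bar w)=S(w)^*$, and
$$S(w)-(\Phi\Phi^t-p)/z$$
is holomorphic at $z=0$.

**(F3)** ([GZ, §3]; [G1, §3]; [G2, proof of Lemma 3.4].) As meromorphic identities, $S(s)=S(w)^{-1}$, $\tilde S(s)=\tilde S(w)^{-1}$, and
$$B(s)=S(s)B(w),\qquad (2w-n)\big(R(w)-R(s)\big)=B(w)^tS(s)B(w).$$
Here $B(w)^t$ is the Poisson operator. The displayed identities express that $R(s)f-R(w)f$ is the generalized eigenfunction determined by its coefficient of $x^s$.

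**(F4)** (Birman–Solomyak [BS]; see also [P].) Let $A$ be a self-adjoint classical pseudodifferential operator of order $-e<0$ on $M$, not necessarily elliptic. Let $n_\pm(\varepsilon;A)$ count the eigenvalues of $\pm A$ greater than $\varepsilon$. Then
$$\lim_{\varepsilon\to0}\varepsilon^{n/e}n_\pm(\varepsilon;A)=\frac1{n(2\pi)^n}\int_{S^*M}\sigma_{-e}(A)_\pm^{\,n/e}.$$

We also use the meromorphic Fredholm theorem and the local factorization of Fredholm families [GS].

## 4. Proof of Theorem 1

Regard $D$ as the disc $|z|<r$. The change of variable from $s$ to $z$ preserves orientation. Put
$$E=C^\infty(M)\oplus\mathbb C^\mu,\qquad E^t=H^t(M)\oplus\mathbb C^\mu.$$
Let $\mathcal A_+$ be the space of $E$-valued functions holomorphic near $\bar D$. For a function on $\partial D$, let $P_+$ retain the nonnegative powers of $z$ in its Fourier series, and put $P_-=I-P_+$.

### 4.1. Absorbing the eigenfunctions

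We border the scattering operator, as in a Grushin problem. Define
$$G(z)=\begin{pmatrix}S(w)-\Phi\Phi^t/z&\Phi\\ \Phi^t&-z\end{pmatrix},\qquad J(z)=\begin{pmatrix}B_0(z)\\U^t\end{pmatrix},\qquad \hat p=\begin{pmatrix}p&0\\0&0\end{pmatrix}.$$
By (F1), (F2) and admissibility, $R_0$, $J$ and $G+\hat p/z$ are holomorphic near $\bar D$. Near $\partial D$, direct multiplication gives
$$G^{-1}=\begin{pmatrix}I&0\\ \Phi^t/z&I\end{pmatrix}\begin{pmatrix}S(s)&0\\0&-1/z\end{pmatrix}\begin{pmatrix}I&\Phi/z\\0&I\end{pmatrix}.\tag{5}$$
The last factor maps $Jf$ to $(B(w)f,U^tf)$. Hence (F3) gives
$$(n-2s)R(s)=R_0-J^tG^{-1}J,\qquad (G^{-1}Jf)_1=B(s)f,\tag{6}$$
where the subscript denotes the component in $C^\infty(M)$.

**Lemma 6.** *The map $J:\mathcal F\to\mathcal A_+$ is onto. For $f\in\mathcal F$, one has $\Pi f=0$ if and only if $G^{-1}Jf\in\mathcal A_+$.*

*Proof.* Choose $\rho_j\in C_c^\infty(X)$ with $\langle u_i,\rho_j\rangle=\delta_{ij}$. The functions $f=\sum b_j(z)\rho_j$ realize any second component of $Jf$. It therefore suffices to reach elements $(\psi,0)\in\mathcal A_+$.

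Solve $(\Delta_g-w(n-w))(x^wF)=0$ in formal power series, with $F|_M=\psi/(2w-n)$. The $j$th step divides by $j(2w-n+j)$, which does not vanish for $\operatorname{Re}w>n/2$. All coefficients are therefore holomorphic on one fixed neighbourhood of $\bar D$. Apply Borel's construction uniformly on a slightly larger closed disc. This gives a holomorphic $C^\infty(\bar X)$-valued $F$ such that $v=x^wF$ satisfies
$$f:=(\Delta_g-w(n-w))v\in\mathcal F .$$

After subtracting $\sum\langle u_j,v\rangle\rho_j$ from $v$, we may assume $U^tv=0$. Both $v$ and $f$ lie in $L^2$, so $U^tf=0$, and $R(w)f=v$ for $z\ne0$. Thus $B_0f=B(w)f=\psi$, which proves surjectivity.

Now let $f\in\mathcal F$ and $\chi=G^{-1}Jf$. If $\chi\in\mathcal A_+$, then $\Pi f=0$ by (6).

Conversely, suppose $\Pi f=0$, and write $\lambda=s(n-s)$. Since $(\Delta_g-\lambda)R(s)f=f$ is holomorphic,
$$\Pi(\lambda^jf)=\Delta_g^j\,\Pi f=0\qquad(j\ge0).$$
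The function $\lambda$ is injective on $\operatorname{Re}s<n/2$. By Runge's theorem, polynomials in $\lambda$ approximate each $z^j$ uniformly on $\bar D$. So $\Pi(z^jf)=0$ for all $j\ge0$, and $R(s)f(s)$ extends holomorphically to $D$ with values in $x^{-N}L^2$.

By (6), $J^t\chi$ also extends holomorphically. Hence, for every $f_1\in\mathcal F$,
$$\oint\langle\chi,Jf_1\rangle\,dz=\oint\langle J^t\chi,f_1\rangle\,dz=0 .$$
By surjectivity we can take $Jf_1=z^je$, for any $j\ge0$ and $e\in E$. All negative Laurent coefficients of $\chi$ therefore vanish. ∎

### 4.2. A Toeplitz index

**Lemma 7.** *Let $W(z)$ be a family of invertible operators on $E$. Suppose that, on a fixed annulus around $\partial D$, the families $W^{\pm1}-I$ are holomorphic in $\mathcal L(E^t,E^{t+1/2})$ for all $t\ge0$. Then $P_+:W\mathcal A_+\to\mathcal A_+$ has finite-dimensional kernel and cokernel, and its index is $-\operatorname{wind}W$.*

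*Proof.* It suffices to study $T=P_+W$ on $\mathcal A_+$. Let $\mathbf H^t$ be the $E^t$-valued Hardy space of $D$.

On the circle, $W^{\pm1}-I$ are uniform limits of continuous loops of finite matrices. So $P_-W^{\pm1}P_+$ are compact, and $P_+W^{-1}$ is a parametrix for $T$ on $\mathbf H^0$. The same approximation and the classical index theorem for matrix Toeplitz operators show that $T$ has index $-\operatorname{wind}W$ on $\mathbf H^0$.

Suppose $f\in\mathbf H^0$ and $Tf=v\in\mathcal A_+$. Iterating $f=v-P_+(W-I)f$ gives $f\in\mathbf H^t$ for all $t$. The function $v_-=Wf-v$ has only negative powers, so it is holomorphic and $E$-valued in $|z|>r$. Then $W^{-1}(v+v_-)$ is holomorphic just outside the circle and has the same $L^2$ boundary values as $f$. Comparing Laurent coefficients gives $f\in\mathcal A_+$.

Thus $T$ has the same kernel on both spaces, and the natural map $\mathcal A_+/T\mathcal A_+\to\mathbf H^0/T\mathbf H^0$ is injective. It is onto because $\mathcal A_+$ is dense and $T\mathbf H^0$ is closed of finite codimension. ∎

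### 4.3. Conclusion

Put $\mathcal V=G^{-1}\mathcal A_+$. Since $G+\hat p/z$ is holomorphic,
$$\mathcal V_0:=\mathcal V\cap\mathcal A_+=\{\chi\in\mathcal A_+:\hat p\chi(0)=0\}.$$
By Lemma 6, the map $\Pi f\mapsto[G^{-1}Jf]$ is an isomorphism $\mathcal R_D\cong\mathcal V/\mathcal V_0$. The map $\chi\mapsto\hat p\chi(0)$ identifies $\mathcal A_+/\mathcal V_0$ with $p\,C^\infty(M)$.

By the second identity in (6), these isomorphisms identify $\beta_D$ with the map
$$\mathcal V/\mathcal V_0\to\mathcal A_+/\mathcal V_0$$
induced by $P_+$. In particular, $\beta_D$ is well defined. Since $P_+$ is the identity on $\mathcal V_0$, the kernel and cokernel of $\beta_D$ are isomorphic to those of $P_+:\mathcal V\to\mathcal A_+$.

Let $C=c(w)\Lambda^{2w-n}$ and $W=G^{-1}\operatorname{diag}(C,I)$. By (5), $W$ is the value at $\theta=1$ of the family
$$W_\theta=\begin{pmatrix}I&0\\ \theta\Phi^t/z&I\end{pmatrix}\begin{pmatrix}\Lambda^{-\theta(w-\frac n2)}\tilde S(s)\Lambda^{\theta(w-\frac n2)}&0\\0&-1/z\end{pmatrix}\begin{pmatrix}I&\theta C^{-1}\Phi/z\\0&I\end{pmatrix},\qquad 0\le\theta\le1.$$
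The families $\tilde S(s)^{\pm1}-I$ gain one derivative, and $\Phi$ has smooth range. So $W$ satisfies the hypotheses of Lemma 7, and $W_\theta$ is a homotopy of invertible loops of the form $I+\text{compact}$. Setting $\theta=0$ gives
$$\operatorname{wind}W=\nu(D)-\mu .$$

In case (a), $c(w)$ is holomorphic and nonzero near $\bar D$, so $W\mathcal A_+=\mathcal V$. Lemma 7 gives $\operatorname{ind}\beta_D=\mu-\nu(D)$.

In case (b), $c(w)$ has a simple pole at $z=0$. Thus $W'=W\operatorname{diag}(I,z^{-1})$ satisfies $W'\mathcal A_+=z^{-1}\mathcal V$ and has winding number $\nu(D)-2\mu$. Since $zG$ is holomorphic, $z^{-1}\mathcal V$ contains $\mathcal A_+$. Lemma 7 therefore gives
$$\dim(\mathcal V/z\mathcal A_+)=2\mu-\nu(D).$$
Subtracting $\dim(\mathcal V_0/z\mathcal A_+)=\dim\ker p+\mu$ proves (b). ∎

## 5. Characteristic values of a self-adjoint family

Bony, Bruneau and Raikov [BBR] proved counting theorems for families $I-A(z)/z$, and remarked that such families arise on asymptotically hyperbolic manifolds. They assume an invertibility condition on $\ker A(0)$, which we do not have for a general metric. The next proposition uses symmetry instead, and also gives exact reality. The indefinite form in its proof is a standard device from the Krein–Langer theory of self-adjoint operator pencils.

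**Proposition 8.** *Let $A$ be a compact self-adjoint operator on a Hilbert space. Let $K(z)$ be compact and holomorphic in a disc around $0$, with $K(\bar z)=K(z)^*$. Suppose that*
$$L(z)=z(I+K(z))-A$$
*is invertible for some $z\ne0$. Then the following hold for small $r>0$.*

*(i) If $0<|z|\le r$ and $\ker L(z)\ne0$, then $z$ is real and the form of $L'(z)$ is positive definite on $\ker L(z)$.*

*(ii) For each $\delta\in(0,1)$ there is $C_\delta$ such that, for $0<\varepsilon<r$,*
$$n_\pm((1+\delta)\varepsilon;A)-C_\delta\le\sum_{\varepsilon<\pm t\le r}\dim\ker L(t)\le n_\pm((1-\delta)\varepsilon;A)+C_\delta .$$

*Proof.* (i) By analytic Fredholm theory, the points where $L$ is not invertible are discrete in the punctured disc. They are symmetric under conjugation. Choose $0<\rho'<\rho$ so that $L$ is invertible on $\rho'\le|z|\le\rho$.

Suppose (i) fails for every $r$. Then there are infinitely many distinct $z_j$ with $0<|z_j|<\rho'$, and nonzero $\phi_j\in\ker L(z_j)$, such that for each $j$ one of the following holds:

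* $\operatorname{Im}z_j>0$;
* $z_j$ is real and $(L'(z_j)\phi_j,\phi_j)\le0$.

Let $\mathcal N$ be the infinite-dimensional span of the functions $\phi_j/(z-z_j)$. On $\mathcal N$, consider the sesquilinear form
$$Q(f,f')=\frac1{2\pi i}\oint_{|z|=\rho}\big(L(z)f(z),f'(\bar z)\big)\,dz .$$
On the generators with indices $j$ and $j'$, the integrand is
$$\frac{(L(z)\phi_j,\phi_{j'})}{(z-z_j)(z-\bar z_{j'})}.$$
The numerator vanishes at $z_j$ and at $\bar z_{j'}$. So the integral is zero unless $j=j'$ and $z_j$ is real, in which case it equals $(L'(z_j)\phi_j,\phi_j)$. Hence $Q(f,f)\le0$ on $\mathcal N$.

Choose a sequence $f_i\in\mathcal N$ that is orthonormal in $L^2$ of the circle $|z|=\rho$, with normalized measure. The functions $Lf_i$ are holomorphic in the disc and tend weakly to zero in its Hardy space. On $|z|=\rho'$ they are therefore uniformly bounded and tend weakly to zero at each point. The same is true there of $f_i=L^{-1}(Lf_i)$. Each $f_i$ is holomorphic in $|z|\ge\rho'$ and vanishes at infinity, so Cauchy's formula gives the same two properties on $|z|=\rho$.

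The operators $L(z)-z$ are compact. By dominated convergence, $(L-z)f_i\to0$ in $L^2$ of the circle $|z|=\rho$. Since $P_-(Lf_i)=0$, it follows that $P_-(zf_i)\to0$. But $zf_i$ has no positive powers. Thus, in $L^2$,
$$zf_i=v_i+o(1),\qquad Lf_i=v_i+o(1),$$
for constant vectors $v_i$ with $\|v_i\|\to\rho$. Consequently $Q(f_i,f_i)=\|v_i\|^2+o(1)\to\rho^2>0$, a contradiction.

(ii) For $t>0$, the self-adjoint operator $L(t)$ has a finite number $\kappa(t)$ of negative eigenvalues. By (i) and first-order perturbation theory, every eigenvalue that meets zero for $t\in(0,r]$ crosses it with positive derivative. Therefore
$$\sum_{\varepsilon<t\le r}\dim\ker L(t)=\kappa(\varepsilon)-\kappa(r).$$

The operators $K(t)$, $|t|\le r$, form a norm-compact set of compact operators. Hence there is a closed subspace of finite codimension on which $|(K(t)\phi,\phi)|\le\delta\|\phi\|^2$ for all such $t$. As forms on this subspace,
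$$(1-\delta)\varepsilon-A\le L(\varepsilon)\le(1+\delta)\varepsilon-A .$$
The min–max principle gives (ii) for the plus sign. For the minus sign, apply the same argument to $-L(-z)$. ∎

## 6. Proof of Theorem 2

Take $s_0=\zeta_l$ with $l$ odd. The recurrence for the Gamma function gives
$$c(w_0)^{-1}=2^l\,\frac{\Gamma(l/2)}{\Gamma(-l/2)}=(-1)^{(l+1)/2}\,l!!\,(l-2)!! .$$
By (F2),
$$\tilde S(w_0+z)=I+K(z)-\frac Az,\qquad A=c(w_0)^{-1}\Lambda^{-l/2}(p_l-\Phi\Phi^t)\Lambda^{-l/2}.$$
Here $A$ is compact and self-adjoint, and $K$ is holomorphic and compact with $K(\bar z)=K(z)^*$. By (F3), $\tilde S(w_0+z)$ is invertible for generic $z$.

(a) If $p_l=0$, then $A$ has finite rank. By the meromorphic Fredholm theorem, $\tilde S(s)=\tilde S(w)^{-1}$ is finitely meromorphic near $\zeta_l$. So is $S(s)$ on $L^2(M)$, and hence so is $R(s)$, by (F1) and (F3). Theorem 1(a) now gives (1).

(b) Apply Proposition 8 to $L(z)=z\tilde S(w_0+z)$. By (F3), $R$ is holomorphic at $\zeta_l-z$ whenever $z\ne0$ is small and $L(z)$ is invertible. The nearby resonances are therefore real.

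Let $t\ne0$ be small, and let $0\ne\phi\in\ker L(t)$. The equation $L(t)\phi_1+L'(t)\phi=0$ has no solution $\phi_1$, since pairing it with $\phi$ would contradict Proposition 8(i). Thus all partial multiplicities of $L$ at $t$ equal one. By [GS], $L^{-1}$ has a first-order pole at $t$, and $L$ has winding number $\dim\ker L(t)$ around $t$. Formula (1) at $\zeta_l-t$ gives
$$m(\zeta_l-t)=\dim\ker L(t).$$
By (F3), this pole of $R$ has first order.

The operator $\Phi\Phi^t$ is smoothing. So $-A$ is classical of order $d-l<0$, with principal symbol $a$ on $S^*M$. Since $s-\zeta_l=-z$, Proposition 8(ii) gives
$$n_\pm((1+\delta)\varepsilon;-A)-C_\delta\le N_\pm(\varepsilon)\le n_\pm((1-\delta)\varepsilon;-A)+C_\delta .$$
Apply (F4), and then let $\delta\to0$. This proves (3). As $a$ is real and not identically zero, at least one of the two limits is positive. Hence resonances accumulate at $\zeta_l$. ∎

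## 7. Proof of Theorem 3 and the corollaries

The following calculation is related to the symbol computations in [JS] and [G1]. We carry it out directly from the formal recursion.

Near $M$,
$$\Delta_g=-(x\partial_x)^2+(n-\tau)\,x\partial_x+x^2\Delta_{h(x)},\qquad \tau=\tfrac12x\,\partial_x\log\det h(x).$$
Write $\tau\sim\sum_{i\ge1}\tau_ix^i$ and $\Delta_{h(x)}\sim\sum_{i\ge0}x^i\Delta_i$. Terms with negative indices are understood to be zero. The formal solution satisfies
$$j(2w-n-j)\,p_{j,w}=\sum_{i\ge1}(n-w+j-i)\,\tau_i\,p_{j-i,w}-\sum_{i\ge0}\Delta_i\,p_{j-2-i,w}.\tag{7}$$
Fix an odd $l$. For $j<l$, the operator $p_{j,w}$ is regular at $w=(n+l)/2$; call its value $T_j$. At this point the left side of (7) is $j(l-j)T_j$ for $j<l$, and $2l\,p_l$ for $j=l$.

For odd $i<k$, we have $\tau_i=0$ and $\Delta_i=0$. Moreover,
$$\tau_k=\tfrac k2\operatorname{tr}_{h_0}h_k,\qquad \sigma_2(\Delta_k)=-\eta,\qquad \eta:=h_k(\xi,\xi).$$
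Induction in (7) shows that $T_j$ has order at most $j$. For odd $j$, it also shows that the right side of (7) vanishes if $j<k$, and has order at most $j-k$ if $j\ge k$. In particular, $p_l=0$ for odd $l<k$. For an even metric, the same argument gives $p_l=0$ for all odd $l$.

Now let $l=k+2q$, and work on $S^*M$. Put $\alpha_j=\sigma_j(T_j)$ for even $j$, and $b_j=\sigma_{j-k}(T_j)$ for odd $j\ge k$, with $b_{k-2}=0$. Set
$$r_j=(\zeta_l+j-k)\,\tau_k\,\alpha_{j-k}+\eta\,\alpha_{j-k-2}.$$
Taking leading symbols in (7) gives $\alpha_0=1$ and
$$\begin{aligned}
j(l-j)\alpha_j+\alpha_{j-2}&=0&&(j\text{ even},\ 2\le j<l),\\
j(l-j)b_j+b_{j-2}&=r_j&&(j\text{ odd},\ k\le j<l),\\
2l\,\sigma_{l-k}(p_l)+b_{l-2}&=r_l .
\end{aligned}$$
Multiply the equation containing $r_j$ by $\alpha_{l-j}$, and sum over odd $j$ from $k$ to $l$. The terms in $b$ cancel, because $j(l-j)\alpha_{l-j}=-\alpha_{l-j-2}$.

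Let $e_i$ be the coefficient of $x^{2i}$ in $(\sum_j\alpha_jx^j)^2$, with $e_{-1}=0$. Symmetry gives $\sum_j j\,\alpha_j\alpha_{2q-j}=q\,e_q$, and we have $\zeta_l+q=(n-k)/2$. Therefore
$$2l\,\sigma_{l-k}(p_l)=\sum_j\alpha_{l-j}r_j=\frac{n-k}2\,\tau_k\,e_q+\eta\,e_{q-1}.\tag{8}$$

The first recursion gives $\alpha_{2i}=\big(4^i\,i!\,(1-\frac l2)_i\big)^{-1}$, where $(\cdot)_i$ is the rising factorial. For $2i<l$, the Chu–Vandermonde identity yields
$$e_i=\frac{(i+1-l)_i}{4^i\,i!\,(1-\frac l2)_i^2}=(-1)^i\binom{l-i-1}{i}\prod_{j=1}^i(l-2j)^{-2}.$$
Hence
$$e_q=(-1)^q\binom{k+q-1}{q}\left(\frac{(k-2)!!}{(l-2)!!}\right)^2,\qquad e_{q-1}=-\frac{k(l^2-k^2)}{4(k+1)}\,e_q .$$
Substitution in (8) gives
$$\sigma_{l-k}(p_l)=\frac{k\,e_q}{8l(k+1)}\,Y_l .$$
If $Y_l\not\equiv0$, then $p_l$ has order exactly $l-k$, and (4) follows from the definition of $a$.

If $Y_l$ and $Y_{l'}$ both vanished identically with $l\ne l'$, subtracting them would give $h_k(\xi,\xi)\equiv0$. This contradicts the choice of $k$, and Theorem 3 is proved. ∎

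*Proof of Corollary 4.* By [MM] and [G1], $R$ is finitely meromorphic away from the points $\zeta_l$ with $l$ odd. By Theorem 2, at each such point either $R$ is finitely meromorphic or resonances accumulate. For an even metric, the first alternative always holds. For a non-even metric, Theorem 3 shows that the second holds for every odd $l\ge k$, with at most one exception. ∎

*Proof of Corollary 5.* The Einstein equation gives $h_i=0$ for odd $i<n$, and $\operatorname{tr}_{h_0}h_n=0$ [FG]. So $k=n$. The operator $p_n$ has order at most zero, and its symbol is a multiple of $Y_n=0$. Thus $p_l=0$ for all odd $l\le n$.

For $l=n+2j$ with $j\ge1$, we have $\zeta_l=-j$ and $Y_l=-4j(n+j)h_n(\xi,\xi)\not\equiv0$. Formula (4) becomes
$$a=(-1)^{\frac{n+1}2}\,\frac{(n!!)^2}2\binom{n+j}{n+1}h_n(\xi,\xi).$$
Since $h_n$ is trace-free, $a$ has mean zero on each cosphere. Hence $\int a_+=\int a_-=\frac12\int|a|$, and (3) gives the result. ∎
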